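\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Olo}{\mathcal{O}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\saut}{\operatorname{SAut}}
\newcommand{\id}{\mathrm{id}}

\title{Tameness and the density property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every Stein manifold of dimension at least two with the density property or the volume density property contains tame discrete sets. In such a manifold all sufficiently sparse sets are tame, weak and strong tameness agree, and tame sets have Oka complements. We also find tame sets in all flexible affine varieties of dimension at least two, and we determine the connected complex Lie groups that contain one.
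\end{abstract}

\maketitle

\section{Introduction}

Rosay and Rudin \cite{RR} discovered that the infinite discrete subsets of $\CC^n$, $n>1$, are not all equivalent under holomorphic automorphisms. They called a set tame if it is equivalent to an arithmetic progression on a line. Two intrinsic versions of this notion are in use. The first is due to Andrist and Ugolini \cite{AU1} and the second to Winkelmann \cite{W1}. Below, $X$ is a complex manifold or an affine variety, and $G$ is a subgroup of its holomorphic automorphism group $\aut(X)$.

\begin{definition}
An infinite closed discrete set $D\subset X$ is \emph{$G$-tame} if each injection $D\to D$ extends to an element of $G$.
\end{definition}

\begin{definition}
Such a set is \emph{weakly $G$-tame} if, given an exhaustion function $\rho$ on $X$ and a function $\zeta\colon D\to\mathbb R$, some $\Phi\in G$ satisfies $\rho\circ\Phi\geq\zeta$ on $D$.
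\end{definition}

We omit $G$ when $G=\aut(X)$. Tame sets are clearly weakly tame.

The main theorem of \cite{AU1} provides tame sets in connected linear algebraic groups of dimension at least two. It was extended to quotients by reductive subgroups in \cite{AU2} and to certain vector bundles in \cite{UW}. Winkelmann proved that the two notions agree on $\mathrm{SL}_n(\CC)$ \cite{W1} and on linear algebraic groups without non-trivial characters \cite{W2}. Recently Dvorsky \cite{Dv} did the same for quotients of semisimple groups by connected reductive subgroups. He also showed that sparse sets in these spaces are tame and that tame sets have Oka complements. These proofs interpolate by finitely many shears, which come from a group action or a bundle structure.

We use a limit process that needs no such structure. Recall that $X$ has the \emph{density property} \cite{Var} if its complete holomorphic vector fields generate a dense Lie subalgebra of all holomorphic vector fields. The \emph{volume density property} is the same condition for fields preserving a given holomorphic volume form. For an affine variety, $\saut(X)$ denotes the group generated by the flows of locally nilpotent derivations (LNDs). A smooth affine variety is \emph{flexible} if LNDs span all its tangent spaces. A bar denotes closure in $\aut(X)$ with respect to locally uniform convergence.

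\begin{theorem}\label{main}
Let $X$ be a connected Stein manifold of dimension at least two. Assume one of the following.
\begin{enumerate}[\rm(1)]
\item $X$ has the density property, and $\Gamma$ is generated by the flows of complete holomorphic vector fields.
\item $X$ has the volume density property, and $\Gamma$ is generated by the flows of complete volume preserving holomorphic vector fields.
\item $X$ is a flexible affine variety, $\CC[X]$ is integral over the subalgebra generated by the kernels of non-zero LNDs, and $\Gamma=\saut(X)$.
\end{enumerate}
Let $G$ be a group with $\overline\Gamma\subseteq G\subseteq\aut(X)$, and let $\rho$ be an exhaustion function.
\begin{enumerate}[\rm(a)]
\item There are numbers $R_n\nearrow\infty$ such that an infinite set $D\subset X$ is $G$-tame whenever
\begin{equation}\label{sparse}
\#\{x\in D:\rho(x)\leq R_n\}\leq n\quad\text{for infinitely many }n.
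\end{equation}
Every unbounded set contains a $G$-tame set, and every infinite closed discrete set is the union of two $G$-tame sets.
\item Every weakly $G$-tame set is $G$-tame.
\item Every injection between $G$-tame sets extends to an element of $G$.
\item The complement of a tame set is an Oka manifold.
\end{enumerate}
\end{theorem}

To our knowledge, even the existence of one tame set was open in cases (1) and (2). Parts (b) and (d) answer two questions from \cite[Section~7]{AU1}. Part (c) refines \cite[Proposition~2.4]{AU1}, where two tame sets are shown to be equivalent in case (1). We will see that (3) holds for every flexible surface and for every flexible variety with a non-trivial $\mathrm{SL}_2$-action.

Winkelmann has also introduced \emph{Rosay--Rudin spaces}; we follow the account of his definition and conjectures in \cite[Section~1.1]{Dv}. Such a space carries an $\aut(X)$-invariant family of infinite closed discrete sets that satisfies (c) and contains all sufficiently sparse sets. It must also carry a non-zero complete vector field with a non-constant holomorphic first integral. He conjectures that the Rosay--Rudin property is equivalent to the density property for Stein manifolds, and that it holds for smooth flexible affine varieties of dimension at least two. Theorem~\ref{main} derives from the density property every requirement except the one on first integrals. It also proves the second conjecture for surfaces and in the other cases covered by (1)--(3). We do not settle either conjecture in full.

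For the existence of tame sets we obtain two complete criteria.

\begin{theorem}\label{affine}
An irreducible affine variety $X$ contains an $\overline{\saut(X)}$-tame set if and only if it has two non-zero LNDs with different kernels. In particular, every flexible variety of dimension at least two contains a tame set.
\end{theorem}

\begin{theorem}\label{lie}
A connected complex Lie group contains a tame set if and only if its holomorphic reduction has dimension at least two.
\end{theorem}

The sufficiency in Theorem~\ref{affine} was obtained in \cite{AU1} for commuting derivations on a smooth variety. Theorem~\ref{lie} extends the main theorem of that paper to all connected complex Lie groups.

Section~\ref{sec-basic} contains the central construction, a back-and-forth argument in the manner of Cantor. Moving finitely many points at each step by an automorphism close to the identity is a familiar device, see \cite{RR,F1} and \cite[Proposition~2.4]{AU1}. What we add is a condition that controls the infinitely many remaining points and that can be met by a diagonal choice. Section~\ref{sec-threshold} shows that sparse sets satisfy this condition, and Section~\ref{sec-oka} deals with complements. We apply these results to the density property in Section~\ref{sec-density}, to affine varieties in Section~\ref{sec-affine}, and to Lie groups in Section~\ref{sec-lie}.

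\section{Basic properties}\label{sec-basic}

Let $X$ be a connected complex manifold or an irreducible affine variety. Fix a distance $d$ that induces its topology and has compact closed balls. Fix also compact sets $E_0=\emptyset,E_1,E_2,\dots$ exhausting $X$, each in the interior of the next. For a compact set $K$, let $K^+$ be its closed $1$-neighborhood, and put $\|g\|_K=\max_{x\in K}d(g(x),x)$. Maxima over the empty set are $0$.

We say that automorphisms $g_\nu$ \emph{tend to $\id$ near $K$} if $\|g_\nu\|_N\to0$ for some compact neighborhood $N$ of $K$. This property is preserved by termwise composition and by inversion. For inversion, cover $K$ by finitely many connected open sets that are relatively compact in the interior of $N$. For large $\nu$ each of them meets $g_\nu(N)$ and misses $g_\nu(\partial N)$, so it lies in $g_\nu(N)$.

\begin{definition}
A group $\Gamma\subseteq\aut(X)$ is \emph{mobile} if we are given, for every compact $K\subset X$, a non-empty set $W(K)\subseteq X\setminus K$ such that:
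\begin{enumerate}[(M1)]
\item $W(L)\subseteq W(K)$ for $K\subseteq L$, and $g(W(K))=W(g(K))$ for $g\in\Gamma$;
\item if $S\subset W(\emptyset)$ is finite and $x,y\in W(K)\setminus S$, then there are $g_\nu\in\Gamma$ tending to $\id$ near $K$ with $g_\nu(x)=y$ and $g_\nu|_S=\id$.
\end{enumerate}
\end{definition}

The example to keep in mind is the complement of the holomorphically convex hull of $K$. Every $W(K)$ is infinite, since $W(K\cup S)\subseteq W(K)\setminus S$ for finite $S$. For the rest of this section $\Gamma$ is mobile.

\begin{lemma}\label{finite}
Let $(x_1,\dots,x_m)$ and $(y_1,\dots,y_m)$ be tuples of distinct points of $W(\emptyset)$. Suppose that for each $i$ either $x_i=y_i$ or $x_i,y_i\in W(K)$. Then there are $g_\nu\in\Gamma$ tending to $\id$ near $K$ with $g_\nu(x_i)=y_i$ for all $i$.
\end{lemma}

\begin{proof}
For the indices with $x_i\neq y_i$, choose distinct points $z_i\in W(K)$ that occur in neither tuple. Using (M2), move these $x_i$ to $z_i$ one at a time, fixing the other points. Then move the $z_i$ to $y_i$ in the same way.
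\end{proof}

\begin{definition}
An infinite set $B\subseteq W(\emptyset)$ is \emph{evasive} if $B\setminus W(K)$ is finite for all compact $K$, and if every compact set lies in a compact set $K$ with the following property:
\begin{enumerate}
\item[(E)] for every compact $L$ and every $\varepsilon>0$, some $g\in\Gamma$ with $\|g\|_K<\varepsilon$ fixes $B\setminus W(K)$ pointwise and maps $B\cap W(K)$ into $W(L)$.
\end{enumerate}
\end{definition}

Evasive sets are closed and discrete. Their infinite subsets are evasive. So are their images under $\Gamma$, by (M1) and conjugation.

\begin{proposition}\label{exist}
Evasive sets exist.
\end{proposition}

\begin{proof}
Enumerate $\NN^2$ as $(j_n,l_n)$, $n\geq1$, and put $C_0=\emptyset$. Suppose that a compact set $C_{n-1}$ and distinct points $b_1,\dots,b_{n-1}\in W(\emptyset)$ have been chosen. Lemma~\ref{finite} gives $g_n\in\Gamma$ with $\|g_n\|_{E_{j_n}}<1/l_n$ that fixes those of the points lying outside $W(E_{j_n})$ and maps the others into $W(E_{j_n}\cup E_{l_n})$. Put
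\[
C_n=C_{n-1}\cup E_n\cup E_{j_n}\cup g_n^{-1}(E_{l_n})\cup\{b_1,\dots,b_{n-1}\}
\]
and choose $b_n\in W(C_n)$.

For $i\geq n$ we have $b_i\in W(C_n)$. Hence $b_i\in W(E_n)\cap W(E_{j_n})$ and $g_n(b_i)\in W(E_{l_n})$. It follows that $B=\{b_i\}$ has only finitely many points outside each $W(K)$, and that the maps $g_n$ with $j_n=j$ establish (E) for $K=E_j$.
\end{proof}

Let $A=(a_i)_{i\in\NN}$ and $B=(b_i)_{i\in\NN}$ enumerate evasive sets without repetition. We call $(A,B)$ \emph{$K$-matched} if for each $i$ either $a_i=b_i$ or $a_i,b_i\in W(K)$. This relation is symmetric, and it holds for $K=\emptyset$. It implies that $(gA,gB)$ is $g(K)$-matched for $g\in\Gamma$. The next lemma improves a matching while moving only one of the two sequences.

\begin{lemma}\label{step}
Let $(A,B)$ be $K$-matched and let $L$ be compact. Then there are $g_\nu\in\Gamma$ tending to $\id$ near $K$ such that each pair $(A,g_\nu B)$ is $L$-matched.
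\end{lemma}

\begin{proof}
Choose a compact set $K'$ that has property (E) for $B$ and contains $K^+$ and the finitely many $b_i$ with $a_i\notin W(L)$. The set $J=\{i:b_i\notin W(K')\}$ is finite, and $a_i\in W(L)$ for $i\notin J$.

By Lemma~\ref{finite} there are $h_\nu\in\Gamma$ tending to $\id$ near $K$ with $h_\nu(b_i)=a_i$ for $i\in J$. By (E) there are $u_\nu\in\Gamma$ with $\|u_\nu\|_{K'}<1/\nu$ that fix $b_i$ for $i\in J$ and map all other $b_i$ into $W(h_\nu^{-1}(L))$. Then $g_\nu=h_\nu u_\nu$ tends to $\id$ near $K$. It sends $b_i$ to $a_i$ if $i\in J$, and into $W(L)$ otherwise.
\end{proof}

\begin{theorem}\label{backforth}
Every injection between evasive sets extends to an element of $\overline\Gamma$. In particular, evasive sets are $\overline\Gamma$-tame.
\end{theorem}

\begin{proof}
The image of the injection is evasive, so it suffices to find $F\in\overline\Gamma$ with $F(a_i)=b_i$ for $A,B$ as above. Starting from $F_0=\id$ and $K_0=\emptyset$, we construct $F_k\in\Gamma$ and compact sets $K_k$ such that:
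\begin{enumerate}[(i)]
\item $(F_kA,B)$ is $K_k$-matched;
\item $E_k\cup F_k(E_k)\subseteq K_k$;
\item $d(F_{k+1},F_k)+d(F_{k+1}^{-1},F_k^{-1})<2^{-k}$ on $E_k$.
\end{enumerate}

Given $F_k$ and $K_k$, put $L_1=K_k^+\cup E_{k+1}$. Lemma~\ref{step}, with the two sequences exchanged, gives $g\in\Gamma$ such that $(gF_kA,B)$ is $L_1$-matched and $g^{\pm1}$ are as close to $\id$ on $K_k$ as we wish. By (ii) we can fix $g$ so that (iii) holds with $gF_k$ in place of $F_{k+1}$. Then $gF_k(E_k)\subseteq L_1$.

Next put $L_2=L_1^+\cup gF_k(E_{k+1})$. The lemma gives $h\in\Gamma$ such that $(gF_kA,hB)$ is $L_2$-matched and $h^{\pm1}$ are as close to $\id$ on $L_1$ as we wish. Define
\[
F_{k+1}=h^{-1}gF_k,\qquad K_{k+1}=h^{-1}(L_2).
\]
Then (i) holds at level $k+1$, and $F_{k+1}(E_{k+1})\subseteq K_{k+1}$. If $h^{\pm1}$ are close enough to $\id$ on $L_1$, then (iii) holds and $h(E_{k+1})\subseteq L_2$. The last inclusion completes (ii).

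By (iii), both $F_k$ and $F_k^{-1}$ converge locally uniformly on $X$. The limits are holomorphic and mutually inverse, so $F=\lim F_k$ belongs to $\overline\Gamma$. For fixed $i$ and large $k$ we have $b_i\in K_k$, hence $b_i\notin W(K_k)$. Now (i) forces $F_k(a_i)=b_i$.
\end{proof}

\section{Threshold sequences}\label{sec-threshold}

In this section and the next, $X$ is a connected complex manifold of dimension at least two and $\Gamma$ is mobile. We consider two further conditions.
\begin{enumerate}[(T1)]
\item $W(\emptyset)=X$, and for any distinct $x_1,\dots,x_m\in X$ the complete holomorphic vector fields whose flows lie in $\Gamma$ span $\bigoplus_iT_{x_i}X$.
\item Every compact set lies in a compact set $K$ with $W(K)=X\setminus K$.
\end{enumerate}

Let $X^{(m)}$ be the manifold of $m$-tuples of distinct points. Under (T1), composing finitely many flows and applying them to $p\in X^{(m)}$ gives a map $\CC^N\to X^{(m)}$ that is a submersion at $0$. This yields the following way to correct small errors:
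\begin{enumerate}
\item[(C)] if $p_\nu\to p$ in $X^{(m)}$, then for large $\nu$ there are $c_\nu\in\Gamma$ with $c_\nu(p_\nu)=p$, such that $c_\nu^{\pm1}\to\id$ locally uniformly.
\end{enumerate}

\begin{proposition}\label{threshold}
Assume {\rm(T1)} and {\rm(T2)}, and let $\rho$ be an exhaustion function. There are numbers $R_n\nearrow\infty$ such that every infinite set satisfying \eqref{sparse} is evasive.
\end{proposition}

\begin{proof}
Choose non-empty compact sets $K_j\supseteq E_j$, increasing in $j$, with $W(K_j)=X\setminus K_j$. Extend automorphisms to the one-point compactification $X\cup\{\infty\}$. In it, the sets
\[
Y_{j,m}=\{x\in X:d(x,K_j)\geq1/m\}\cup\{\infty\}
\]
are compact.

Fix $j,m,l,n\in\NN$. For each $g\in\Gamma$ with $\|g\|_{K_j}<1/l$, consider the set of $(y_1,\dots,y_n)\in Y_{j,m}^n$ with $g(y_i)\notin K_l$ for all $i$. These sets are open, and by Lemma~\ref{finite} they cover $Y_{j,m}^n$. Hence finitely many of them do. Let $\mathcal G(j,m,l,n)$ be the corresponding finite set of automorphisms. Choose $R_n\nearrow\infty$ such that
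\[
g^{-1}(K_l)\subseteq\{\rho\leq R_n\}\quad\text{for all }j,m,l\leq n\text{ and }g\in\mathcal G(j,m,l,n).
\]

Let $D$ be an infinite set satisfying \eqref{sparse}. It meets every compact set in a finite set, so by (T2) every $D\setminus W(K)$ is finite. We verify (E) for $K_j$. Choose $m$ with $D\setminus K_j\subset Y_{j,m}$. Given $l$, take $n\geq j,m,l$ for which the inequality in \eqref{sparse} holds. Some $g_l\in\mathcal G(j,m,l,n)$ maps the at most $n$ points of $(D\setminus K_j)\cap\{\rho\leq R_n\}$ outside $K_l$. By the choice of $R_n$, it does the same to the other points of $D\setminus K_j$. Thus
\[
\|g_l\|_{K_j}<1/l,\qquad g_l(D\setminus K_j)\cap K_l=\emptyset .
\]

By (C) there are $c_l\in\Gamma$ with $c_l^{\pm1}\to\id$ such that $c_lg_l$ fixes the finite set $D\cap K_j$ pointwise. We have $\|c_lg_l\|_{K_j}\to0$. Given a compact set $L$, choose $K_i\supseteq L$. For large $l$ we have $c_l^{-1}(K_i)\subseteq K_l$, so $c_lg_l$ maps $D\setminus K_j$ into $X\setminus K_i\subseteq W(L)$.
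\end{proof}

\begin{theorem}\label{abc}
If $\Gamma$ is mobile and satisfies {\rm(T1)} and {\rm(T2)}, then conclusions {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem~\ref{main} hold.
\end{theorem}

\begin{proof}
The first claim of (a) follows from Proposition~\ref{threshold} and Theorem~\ref{backforth}. An unbounded set contains distinct points $x_n$ with $\rho(x_n)>R_n$, and these satisfy \eqref{sparse}.

Let $D$ be infinite, closed and discrete. Choose $n_1<n_2<\cdots$ such that $n_k\geq\#(D\cap\{\rho\leq R_{n_{k-1}}\})$ and each shell $\{R_{n_{k-1}}<\rho\leq R_{n_k}\}$ meets $D$. Here $R_{n_0}$ means $-\infty$. Split $D$ into two infinite sets according to the parity of the shell. The set that does not receive the $k$-th shell has at most $n_k$ points in $\{\rho\leq R_{n_k}\}$. So both sets satisfy \eqref{sparse}.

If $D=\{x_n\}$ is weakly $G$-tame, some $\Phi\in G$ satisfies $\rho(\Phi(x_n))>R_n$ for all $n$. Then $\Phi(D)$ is evasive. Let $f\colon D\to D'$ be an injection into another weakly $G$-tame set, and choose $\Phi'$ for $D'$ in the same way. By Theorem~\ref{backforth}, $\Phi'f\Phi^{-1}$ extends to some $F\in\overline\Gamma$. Then $\Phi'^{-1}F\Phi\in G$ extends $f$. This proves (b) and (c).
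\end{proof}

\section{Oka complements}\label{sec-oka}

A manifold $Y$ is \emph{Oka} if every holomorphic map to $Y$ from a neighborhood of a compact convex set $Q\subset\CC^N$ is a uniform limit on $Q$ of entire maps $\CC^N\to Y$. Complements of tame sets are known to be Oka in $\CC^n$ \cite[Proposition~5.6.17]{F2}. Winkelmann has proved the same for Rosay--Rudin spaces, see \cite[Section~1]{Dv}. The argument below requires no first integrals.

\begin{theorem}\label{oka}
If $\Gamma$ is mobile and satisfies {\rm(T1)}, then the complement of every tame set in $X$ is Oka.
\end{theorem}

We first remove finitely many points. Under the density property, the next lemma is a special case of Kusakabe's theorem \cite{K2}. Its proof combines his criterion from \cite{K1} with holomorphic families of automorphisms, in the spirit of \cite{FW,KR}.

\begin{lemma}\label{okafinite}
Under these assumptions, $X\setminus S$ is Oka for every finite set $S=\{s_1,\dots,s_m\}$.
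\end{lemma}

\begin{proof}
Let $f$ map a neighborhood of a compact convex set $Q\ni0$ holomorphically into $X\setminus S$. By \cite[Theorem~2.2]{K1} it suffices to find a dominating spray over $f$. This is a holomorphic map $s\colon\Omega\times\CC^M\to X\setminus S$, with $\Omega$ a neighborhood of $Q$, such that $s(q,0)=f(q)$ and each $s(q,\cdot)$ is a submersion at $0$.

Put $x_0=f(0)$. We may assume that $x_0$ is interior to $E_1$. Lemma~\ref{finite} gives $g_1\in\Gamma$ fixing $x_0$ with $g_1^{-1}(S)\subset W(E_1)$. Applying it repeatedly, we obtain $g_k\in\Gamma$ fixing $x_0$ with $g_k^{-1}(S)\subset W(E_k)$, where $g_{k+1}$ is as close to $g_k$ on $E_k$ as we wish. The compact set $g_k(E_k)$ misses $S$. So if the approximations are good enough, the limit is a holomorphic map $X\to X\setminus S$ that fixes $x_0$ and has invertible differential there. Composing it with flows that span $T_{x_0}X$, we get a holomorphic map $h\colon\CC^M\to X\setminus S$ with $h(0)=x_0$ that is a submersion at $0$.

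Let $U$ be a bounded convex open neighborhood of $Q$ such that $f$ is defined near $\overline U$. For $\lambda\in[0,1]$ consider
\[
p_\lambda\colon U\to X^{(m+1)},\qquad p_\lambda(q)=(f(\lambda q),s_1,\dots,s_m).
\]
Call $\lambda$ and $\mu$ equivalent if there are automorphisms $\Phi_q$ of $X$, depending holomorphically on $q$ in a neighborhood of $Q$, with $\Phi_q(p_\lambda(q))=p_\mu(q)$. This is an equivalence relation. We claim that its classes are open.

By (T1) and compactness, there is a composition of flows $\sigma_\tau$, $\tau\in\CC^r$, such that $\tau\mapsto\sigma_\tau(p_\lambda(q))$ is a submersion at $0$ for all $q\in U$. The kernels of these differentials form a subbundle of $U\times\CC^r$. It has a holomorphic complement because $U$ is Stein. Apply the inverse function theorem on this complement. For $\mu$ near $\lambda$ it gives a holomorphic map $\tau$, defined near $Q$, with $\sigma_{\tau(q)}(p_\lambda(q))=p_\mu(q)$. This proves the claim.

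Thus $0$ and $1$ are equivalent. The resulting maps $\Phi_q$ fix $S$ and send $x_0$ to $f(q)$, so $s(q,t)=\Phi_q(h(t))$ is the required spray.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{oka}]
A tame set $D$ is equivalent under $\aut(X)$ to each of its infinite subsets. So it is enough to find one infinite subset $Z\subseteq D$ with Oka complement.

For each $N$ and each convex polytope $P\subset\CC^N$ with rational vertices, consider the maps to $X$ that are holomorphic near $P$. Choose a countable family $\mathcal F_P$ of them that is dense for uniform convergence on $P$. Enumerate all triples $(P,f,l)$ with $f\in\mathcal F_P$ and $l\in\NN$ as $(P_n,f_n,l_n)$.

Suppose that $z_1,\dots,z_{n-1}\in D$ have been chosen, and call this set $S$. If $f_n(P_n)$ meets $S$, put $C_n=\emptyset$. Otherwise Lemma~\ref{okafinite} gives an entire map $g_n$ into $X\setminus S$ with $d(g_n,f_n)<1/l_n$ on $P_n$. In that case let $C_n$ be the image under $g_n$ of the closed ball of radius $l_n$ about $0$. Choose $z_n\in D$ outside the compact set $S\cup C_1\cup\dots\cup C_n$. Then $Z=\{z_n\}$ misses every $C_n$.

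Let $f$ map a neighborhood of a compact convex set $Q$ holomorphically into $X\setminus Z$. Choose a polytope $P\supseteq Q$ in this neighborhood, and approximate $f$ by $f'\in\mathcal F_P$ with $f'(P)\cap Z=\emptyset$. The triples $(P,f',l)$ show that $f$ can be approximated on $Q$ by maps that send a neighborhood of an arbitrarily large closed ball into $X\setminus Z$. Repeat this on an exhausting sequence of balls, with errors decreasing so fast that the limit still avoids the closed set $Z$. The limit is an entire map into $X\setminus Z$ approximating $f$ on $Q$.
\end{proof}

\section{The density property}\label{sec-density}

Let $X$ and $\Gamma$ be as in case (1) or (2) of Theorem~\ref{main}, and put $n=\dim X$. Let $\mathcal V$ be the set of complete fields used to define $\Gamma$, and let $\mathfrak g$ be the Lie algebra they generate. We use the basic fact of Anders\'en--Lempert theory \cite[Section~4.8]{F2}: if the flow of $V\in\mathfrak g$ exists on a compact set for times in $[0,1]$, then its time-one map is a uniform limit there of elements of $\Gamma$.

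\begin{lemma}\label{runge}
Let $C$ be a compact $\Olo(X)$-convex set, $x\notin C$ and $v\in T_xX$. There is a holomorphic vector field $V$ on a neighborhood of $C\cup\{x\}$ that vanishes near $C$, satisfies $V(x)=v$, and is a uniform limit on that neighborhood of elements of $\mathfrak g$.
\end{lemma}

\begin{proof}
The set $C\cup\{x\}$ is $\Olo(X)$-convex and has a basis of $\Olo(X)$-convex compact neighborhoods. In case (1), take any such local field and approximate it by global fields using the Oka--Weil theorem. In case (2), let $\omega$ be the volume form. Choose a holomorphic $(n-2)$-form $\alpha$ that vanishes near $C$ and satisfies $d\alpha(x)=\iota_v\omega$, and define $V$ by $\iota_V\omega=d\alpha$. Approximating $\alpha$ by global forms, we approximate $V$ by global volume preserving fields. In both cases the global fields lie in the closure of $\mathfrak g$.
\end{proof}

\begin{proposition}\label{dp}
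Put $W(K)=X\setminus\widehat K$, where $\widehat K$ is the $\Olo(X)$-convex hull. Then $\Gamma$ is mobile and satisfies {\rm(T1)} and {\rm(T2)}.
\end{proposition}

\begin{proof}
Conditions (M1) and (T2) are clear. Condition (T1) is known, compare \cite[Section~3]{KR}; we recall the reason. If $V,V'\in\mathcal V$ and $\varphi_t$ is the flow of $V$, then $\varphi_t^*V'\in\mathcal V$ and $[V,V']=\lim_{t\to0}(\varphi_t^*V'-V')/t$. So the closed linear span of $\mathcal V$ contains $\mathfrak g$. Lemma~\ref{runge}, applied to finite sets $C$, shows that the values of $\mathfrak g$ are dense in $\bigoplus_iT_{x_i}X$. Hence $\mathcal V$ spans this space, and (C) is available.

To prove (M2), let $C=\widehat K\cup S$. This set is $\Olo(X)$-convex. Since $n\geq2$, its complement is connected, by the maximum principle and the Hartogs extension theorem. Call $x,y\in X\setminus C$ equivalent if the conclusion of (M2) holds for them. It suffices to show that the classes are open.

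Given $x$, choose fields $V_1,\dots,V_n$ as in Lemma~\ref{runge} whose values form a basis of $T_xX$. For small $t\in\CC^n$, let $\psi_t$ be the composition of the time-one maps of $t_1V_1,\dots,t_nV_n$. It is defined near $C\cup\{x\}$ and equals $\id$ near $C$. The points $y=\psi_t(x)$ fill a neighborhood of $x$. Each $\psi_t$ is a uniform limit near $C\cup\{x\}$ of elements $g_\nu\in\Gamma$. By (C) we can replace $g_\nu$ by $c_\nu g_\nu$ so that $S$ is fixed pointwise and $x$ is mapped exactly to $y$. The new sequence still tends to $\id$ near $K$.
\end{proof}

Together with Theorems~\ref{abc} and~\ref{oka}, this proves Theorem~\ref{main} in cases (1) and (2).

\begin{remark}
Suppose that $X$ is a connected Stein symplectic manifold on which the complete Hamiltonian fields generate a dense Lie subalgebra of all Hamiltonian fields. Then Lemma~\ref{runge} follows by approximating a Hamiltonian function in place of $\alpha$. So Theorem~\ref{main} also holds for the group $\Gamma$ generated by complete Hamiltonian flows.
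\end{remark}

\begin{cor}
Every connected affine homogeneous space of a linear algebraic group, of dimension at least two, satisfies {\rm(a)--(d)} for $G=\aut(X)$ and is a Rosay--Rudin space.
\end{cor}

\begin{proof}
By Kaliman and Kutzschebauch \cite{KK2}, such a space has the density property unless it is a torus, and tori have the volume density property. If some one-parameter unipotent subgroup acts non-trivially, it gives a complete field with non-constant first integrals. Otherwise the space is a torus, and $z_1\,\partial/\partial z_1$ annihilates $z_2$.
\end{proof}

This includes the quotients of semisimple groups by finite subgroups, which are left open in \cite{Dv}.

\section{Affine varieties}\label{sec-affine}

Let $X$ be an irreducible affine variety and $\Gamma=\saut(X)$. Elements of the kernel of an LND will be called its \emph{invariants}. If $h$ is an invariant of $\delta$, then $h\delta$ is again an LND. Our use of these multiples follows \cite{AFKKZ}. From \cite[Section~1]{AFKKZ} we take two facts: the $\Gamma$-orbits are smooth locally closed subvarieties, and their tangent spaces are spanned by values of LNDs.

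We call an LND $\delta$ \emph{regular at $x$} if there is $a\in\CC[X]$ such that $b=\delta a$ is invariant and $b(x)\neq0$. A non-zero LND is regular on a dense Zariski open set. The slice theorem \cite[Chapter~1]{Fr} gives
\begin{equation}\label{slice}
\CC[X]_b=(\ker\delta)_b[a].
\end{equation}
So $\{b\neq0\}$ is a product with $\CC$, and the $\delta$-orbits in it are the lines of this product. If $\delta$ is regular at $x$, it follows that $\delta(x)\neq0$ and that:
\begin{enumerate}[(R1)]
\item a point outside the $\delta$-orbit of $x$ is separated from $x$ by an invariant;
\item for a tangent vector $v\notin\CC\delta(x)$ at $x$, some invariant $h$ has $d_xh(v)\neq0$.
\end{enumerate}

Assume now that $X$ has two non-zero LNDs with different kernels. They are linearly independent at a general point. Let $e\geq2$ be the largest number of LNDs that are independent at some point. Choose $e$ such LNDs and a point at which they are independent and regular, and let $O$ be the $\Gamma$-orbit of this point. Then $\dim O=e$. By conjugation, every $T_xO$ has a basis of values of LNDs that are regular at $x$. Let $\mathcal N$ be the set of LNDs that are regular at some point of $O$.

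\begin{lemma}\label{generic}
Let $\partial\in\mathcal N$ and $x\in O$. Let $S\subset O\setminus\{x\}$ be finite, and let $\lambda$ be a non-zero linear form on $T_xO$. There are $g\in\Gamma$, with $g^{\pm1}$ arbitrarily close to $\id$, such that $\lambda((g_*\partial)(x))\neq0$ and some invariant $p$ of $g_*\partial$ satisfies $p(x)=1$ and $p|_S=0$.
\end{lemma}

\begin{proof}
We need finitely many conditions to hold at once: $\lambda((g_*\partial)(x))\neq0$, and for each $s\in S$ some invariant of $g_*\partial$ separates $x$ from $s$. Then $p$ is obtained as a product. Any finite subset of $\Gamma$ lies in a family
\[
g_t=\exp(t_1\delta_1)\cdots\exp(t_N\delta_N),\qquad t\in\CC^N,
\]
with LNDs $\delta_k$, and each condition is Zariski open in $t$. So it is enough to satisfy each condition separately by some $g\in\Gamma$, for then a general $t$ near $0$ satisfies them all. For this purpose we may conjugate $\partial$ and assume that it is regular at $x$.

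If $\lambda(\partial(x))=0$, choose $\delta$ regular at $x$ with $\lambda(\delta(x))\neq0$. By (R2), $\delta$ has an invariant $h$ with $h(x)=0$ and $d_xh(\partial(x))\neq0$. The map $g=\exp(h\delta)$ fixes $x$, and its differential there is $v\mapsto v+d_xh(v)\delta(x)$. Hence $\lambda((g_*\partial)(x))\neq0$.

Now let $s\in S$ and put $\gamma(t)=\exp(t\partial)(x)$. By (R1) we need only treat the case $s=\gamma(c)$ with $c\neq0$. Choose $\delta$ regular at $x$ with $\delta(x)\notin\CC\partial(x)$. By (R2) there are $h\in\ker\delta$ and $q\in\ker\partial$ with $(\partial h)(x)\neq0$ and $(\delta q)(x)\neq0$. The polynomial $h\circ\gamma$ is non-constant, hence not periodic. So for general $t$ the points $x'=\gamma(t)$ and $s'=\gamma(t+c)$ satisfy $h(x')\neq h(s')$ and $(\delta q)(x')\neq0$. For small $\tau\neq0$, the map $u=\exp(\tau(h-h(s'))\delta)$ fixes $s'$, and
\[
q(u(x'))\neq q(x')=q(s')=q(u(s')).
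\]
Thus $g=(u\circ\exp(t\partial))^{-1}$ satisfies the condition for $s$.
\end{proof}

\begin{proposition}\label{lnd}
The group $\Gamma$ is mobile with respect to the sets
\[
W(K)=\{x\in O:|f(x)|>\max\nolimits_K|f|\text{ for some }\partial\in\mathcal N,\ f\in\ker\partial\}.
\]
\end{proposition}

\begin{proof}
The set $W(K)$ is open in $O$ and disjoint from $K$. Moreover $W(\emptyset)=O$, and (M1) holds. The families $g_t$ above show that any two points of $O$ lie on a polynomial curve $\gamma\colon\CC\to O$. By (R2) and $e\geq2$, some $\partial\in\mathcal N$ has an invariant that is non-constant on $O$. This invariant is unbounded on such a curve, so $W(K)\neq\emptyset$.

Let $x,y\in W(K)$, with corresponding invariants $f$ and $f'$, and let $\gamma$ be a polynomial curve through both points. The set $\{t:|f(\gamma(t))|>\max_K|f|\}$ contains a neighborhood of $\infty$ and has no bounded component, by the maximum principle. It is therefore connected. The same holds for $f'$, and the two sets intersect. Hence $W(K)$ is connected, and so is $W(K)\setminus S$ for finite $S$.

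As in Proposition~\ref{dp}, it remains to show that the conclusion of (M2) holds for all $y$ near a given $x\in W(K)\setminus S$. The inequality $|f(x)|>\max_K|f|$ survives when $f$ is replaced by $f\circ g^{-1}$ with $g^{-1}$ close to $\id$. So Lemma~\ref{generic} provides LNDs $\delta_1,\dots,\delta_e$ whose values form a basis of $T_xO$, together with $f_k,p_k\in\ker\delta_k$ such that
\[
|f_k(x)|>\max\nolimits_K|f_k|,\qquad p_k(x)=1,\qquad p_k|_S=0 .
\]
For $x'\in O$ near $x$ and $t\in\CC$, the automorphisms
\[
\exp\left(t\,\frac{p_k}{p_k(x')}\Big(\frac{f_k}{f_k(x')}\Big)^{\nu}\delta_k\right),\qquad\nu\in\NN,
\]
fix $S$ pointwise, send $x'$ to $\exp(t\delta_k)(x')$, and tend to $\id$ near $K$. Composing $e$ such sequences, we reach every point $\exp(t_e\delta_e)\cdots\exp(t_1\delta_1)(x)$ with small $t_k$. These points fill a neighborhood of $x$ in $O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{affine}]
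Sufficiency follows from Propositions~\ref{lnd} and~\ref{exist} and Theorem~\ref{backforth}. Conversely, suppose that all non-zero LNDs have the same kernel $R$. In the coordinates \eqref{slice} for one of them, each has the form $q\,\partial/\partial a$, and local nilpotency forces $q\in R_b$. Hence all LNDs commute, and $\overline\Gamma$ is abelian. An abelian group cannot induce all permutations of an infinite set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} in case {\rm(3)}]
Here $O=X$ by \cite[Theorem~0.1]{AFKKZ}, and $\mathcal N$ consists of all non-zero LNDs. The fields $p\cdot g_*\partial$ from Lemma~\ref{generic} vanish on $S$ and span $T_xX$, which gives (T1).

By the integrality assumption, finitely many invariants of non-zero LNDs define a finite, hence proper, map $X\to\CC^N$. Therefore $K^*=X\setminus W(K)$ is compact for every compact $K$. It contains $K$, and every such invariant has the same maximum modulus on $K^*$ as on $K$. So $W(K^*)=W(K)=X\setminus K^*$, which is (T2). Now apply Theorems~\ref{abc} and~\ref{oka}.
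\end{proof}

Integrality was used only for (T2). Thus tame sets have Oka complements in every smooth flexible affine variety of dimension at least two.

\begin{cor}
Let $X$ be a smooth flexible affine variety of dimension at least two. If $X$ is a surface, or if it admits a non-trivial algebraic $\mathrm{SL}_2$-action, then it satisfies {\rm(3)} and is a Rosay--Rudin space.
\end{cor}

\begin{proof}
A non-zero LND has non-constant invariants, so we need only check integrality. Under an $\mathrm{SL}_2$-action, $\CC[X]$ is a sum of finite-dimensional irreducible modules. Each is spanned by translates of a highest weight vector, and each translate is annihilated by a conjugate of the root derivation. So invariants span $\CC[X]$.

Let $X$ be a surface. Take non-zero LNDs $\delta,\delta'$ with different kernels, and non-constant invariants $f\in\ker\delta$ and $f'\in\ker\delta'$. The kernels have transcendence degree one and are algebraically closed in $\CC[X]$. Hence $\delta f'\neq0$ and $\delta'f\neq0$, and $f,f'$ are algebraically independent. The fraction field $k$ of $\ker\delta$ is algebraic over $\CC(f)$. By \eqref{slice} we have $\CC[X]\subset k[a]$, and $f'$ is a non-constant polynomial in $a$. So every $h\in\CC[X]$ is integral over $\CC(f)[f']$, and by symmetry over $\CC(f')[f]$. Both rings are integrally closed. The minimal polynomial of $h$ over $\CC(f,f')$ therefore has its coefficients in their intersection, which is $\CC[f,f']$.
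\end{proof}

\section{Complex Lie groups}\label{sec-lie}

Let $H$ be a connected complex Lie group. By Morimoto \cite{Mo}, it has a closed connected central complex subgroup $T$ such that $\Olo(T)=\CC$ and $Y=H/T$ is Stein. The quotient map $\pi\colon H\to Y$ is the holomorphic reduction. The Stein group $Y$ is biholomorphic to the product of a connected reductive group and a vector space \cite{MM}. As a manifold it is thus a linear algebraic group, and it has the volume density property by \cite{KK1}.

\begin{proof}[Proof of Theorem~\ref{lie}]
Let $\dim Y\geq2$. Case (2) of Theorem~\ref{main} gives a $\overline\Gamma$-tame set $A\subset Y$. Choose one point of $H$ over each point of $A$. These points form a closed discrete set $\widetilde A$. An injection $f\colon\widetilde A\to\widetilde A$ induces an injection of $A$, which extends to some $F\in\overline\Gamma$.

Every element of $\Gamma$ is homotopic to $\id$, and $Y$ deformation retracts onto a compact subset. Approximating $F$ on this subset, we see that $F$ is homotopic to $\id$ too. Hence the principal $T$-bundles $F^*H$ and $H$ over $Y$ are topologically isomorphic. By Grauert's Oka principle \cite{Gr} they are holomorphically isomorphic, so $F$ lifts to an automorphism $\widetilde F$ of $H$. The points $\widetilde F(a)$ and $f(a)$ lie in the same fibre of $\pi$, and the exponential map of $T$ is onto. Interpolation on the discrete set $A$ gives a holomorphic map $u\colon Y\to\operatorname{Lie}(T)$ such that the automorphism
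\[
x\longmapsto\widetilde F\big(x\cdot\exp u(\pi(x))\big)
\]
agrees with $f$ on $\widetilde A$.

Conversely, let $\dim Y\leq1$ and suppose that $D\subset H$ is tame. Automorphisms of $H$ descend to $Y$, since the fibres of $\pi$ are the common level sets of $\Olo(H)$. They act transitively on pairs of distinct points of $D$. So $\pi|_D$ is either injective or constant.

In the first case $Y$ is $\CC$ or $\CC^*$. A transposition of $D$ then induces a non-trivial automorphism of $Y$ with infinitely many fixed points, which is impossible.

In the second case $D$ is a tame subset of a fibre, which we identify with $T=\CC^k/\Lambda$. Since $\Olo(T)=\CC$, the discrete group $\Lambda$ spans $\CC^k$ over $\CC$, and every automorphism of $T$ has constant differential. An automorphism fixing a given point is thus determined by a linear map preserving $\Lambda$, and there are only countably many of these. But uncountably many permutations of $D$ fix a given point.
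\end{proof}

\section{Open Questions}

By Theorem~\ref{main}, the following is all that remains of Winkelmann's conjecture that the density property implies the Rosay--Rudin property.

\begin{question}
Does every Stein manifold with the density property carry a non-zero complete holomorphic vector field with a non-constant holomorphic first integral?
\end{question}

A positive answer to the next question would prove his conjecture on flexible varieties.

\begin{question}
Let $X$ be a smooth flexible affine variety of dimension at least three. Is $\CC[X]$ integral over the subalgebra generated by the kernels of non-zero LNDs?
\end{question}

Finally, we recall a problem from \cite{RR} and \cite{AU1} that our method does not decide.

\begin{question}
Let $Z$ be an infinite closed discrete set in a Stein manifold with the density property. If all permutations of $Z$ extend to automorphisms, must $Z$ be tame?
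\end{question}

By Theorem~\ref{main}(a), such a set has a tame subset whose complement in $Z$ is infinite. Applying permutations, we see that every infinite subset of $Z$ with infinite complement in $Z$ is tame.

\end{document}
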